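\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cconv}{\overline{conv}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A strictly convex Banach space in which Stechkin's conjecture fails}
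\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Stechkin's conjecture from 1963, according to which a generic point of a strictly convex Banach space has at most one nearest point in a given closed set. We show that the norm of every strictly convex Banach space containing $\ell_1(\omega_1)$ can be approximated by strictly convex norms for which a generic point has continuum many nearest points in some closed set. In particular, the conjecture fails for renormings of $\ell_\infty$ and $C[0,1]^*$, and it fails at the smallest possible density $\aleph_1$, in a space all of whose unit vectors are denting points. We also determine the spaces $L_1(\mu)$ in which it holds for every equivalent strictly convex norm.
\end{abstract}

\maketitle

\section{Introduction}

The study of generic properties of best approximation from non-convex sets goes back to Stechkin \cite{Ste}. Given a real Banach space $X$, a non-empty closed set $A\subseteq X$ and $x\in X$, let
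\begin{equation*}
P_A(x):=\{a\in A\colon \norm{x-a}=\dist(x,A)\}
\end{equation*}
be the set of \emph{nearest points} to $x$ in $A$, and let $Q_A$ be the set of all $x\in X$ for which $P_A(x)$ has at most one element. Stechkin observed that $Q_A$ is dense for every $A$ if and only if $X$ is \emph{strictly convex}, that is, its unit sphere contains no segment. We say that $X$ has the \emph{Stechkin property} if $Q_A$ is residual in $X$ for every $A$. It was proved in \cite{Ste} that locally uniformly rotund (LUR) spaces have this property. The following question comes from the same paper, and its affirmative answer is known as \emph{Stechkin's conjecture} (see \cite{Cob,RZ} for background).

\begin{question}\label{q:stechkin}
Does every strictly convex Banach space have the Stechkin property?
\end{question}

The answer is positive for separable spaces, by results of Konyagin \cite{Kon} and Zaj\'{\i}\v{c}ek \cite{Zaj}, and several non-separable classes were treated by Zhivkov \cite{Zhi}. A theorem of Fabian and Preiss \cite{FP} gives a positive answer for all subspaces of Asplund generated spaces, in particular for Asplund spaces and weakly compactly generated spaces. In reflexive strictly convex spaces with the Kadec property, Lau \cite{Lau} proved that a generic point even has exactly one nearest point. As far as we know, the general question has remained open. Our main result answers it in the negative.

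\begin{theorem}\label{thm:main}
Let $(X,\norm{\cdot})$ be a strictly convex Banach space containing an isomorphic copy of $\ell_1(\omega_1)$, and let $\eps\in(0,1)$. Then there exist a strictly convex norm $N$ on $X$ with
\begin{equation*}
(1-\eps)\norm{\cdot}\leq N\leq(1+\eps)\norm{\cdot},
\end{equation*}
a closed nowhere dense set $A\subseteq X$, and a dense $G_\delta$ set $G\subseteq X$ such that, in $(X,N)$, the set $P_A(x)$ contains a Cantor set for every $x\in G$.
\end{theorem}

So the dense set $Q_A$ can be meagre. Our renorming also preserves the Kadec property. This gives the next result, in which the density character cannot be lowered and ``denting'' cannot be strengthened to LUR, by the theorems quoted above.

\begin{theorem}\label{thm:denting}
There exists a Banach space isomorphic to $\ell_1(\omega_1)$ which fails the Stechkin property, although every point of its unit sphere is a denting point of its unit ball.
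\end{theorem}

For spaces of integrable functions, the presence of $\ell_1(\omega_1)$ is the only obstruction.

\begin{theorem}\label{thm:L1}
Let $\mu$ be a measure. Then $L_1(\mu)$ has the Stechkin property under every equivalent strictly convex norm if and only if it contains no isomorphic copy of $\ell_1(\omega_1)$.
\end{theorem}

Our starting point is the argument by which L\~oo and Perreau \cite[Subsection~3.2]{LP} proved that the positive unit ball of the binary tree space is not slicely countably determined (see \cite{ALMT} for earlier related perturbations). They top up a vector $y$ having mass $\lambda$ along a chain to $y+(1-\lambda)e_t$, where $t$ belongs to an antichain above that chain. The chain makes the masses add up exactly, while the antichain leaves enough freedom in the choice of $t$ to meet one more requirement. Iterating along a branch, they meet countably many requirements.

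We read such a top-up as a \emph{shortest path} from $y$ to a sphere, and we run the iteration on a tree with $\omega_1$ successors at each node. The antichains then allow us to climb above any given countable ordinal. As a result, a generic vector selects a branch which climbs above all the coordinates that matter for it, and the signs of its top-up at the limit of this branch are free. The difficulty is that exact additivity works against strict convexity. We need a set of top-up directions which is large enough to serve a generic vector, yet thin enough to lie on a strictly convex sphere.

Some further ingredients have antecedents. The symmetrization in Lemma~\ref{lem:C} follows \cite[Subsection~3.3]{LP}. Sorting sequences of countable ordinals by their suprema is a familiar device in non-separable Baire category (see e.g.\ \cite{FK}), and Klee \cite{Klee} used the additivity of the norm of non-separable $\ell_1$-spaces to construct discrete Chebyshev sets. Minimal compact preimages and series of convex functions are standard tools. All our results are proved in ZFC.

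The paper is organized as follows. In Section~\ref{sec:prelim}, we recall the positive result of Fabian and Preiss and prove two general lemmas. Section~\ref{sec:tree} contains the construction: we define the top-up directions in Subsection~\ref{subsec:directions}, show that they serve a generic vector in Subsection~\ref{subsec:generic}, and prove Theorem~\ref{thm:main} in Subsection~\ref{subsec:renorming}. Theorems~\ref{thm:denting} and~\ref{thm:L1} are proved in Section~\ref{sec:classical}, and Section~\ref{sec:questions} collects some comments and questions.

\section{Preliminaries}\label{sec:prelim}

All spaces are real, $\N=\{1,2,\dots\}$, and segments are non-degenerate. A set is \emph{residual} if it contains a dense $G_\delta$ set, and a \emph{Cantor set} is a set homeomorphic to $\{-1,1\}^\N$. Let $C$ be a bounded closed convex subset of a Banach space. A point $x\in C$ is
\begin{enumerate}
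\item a \emph{point of continuity} of $C$ if every net in $C$ converging weakly to $x$ converges in norm;
\item a \emph{denting point} of $C$ if it lies in slices of $C$ of arbitrarily small diameter.
\end{enumerate}
By \cite{LLT}, the denting points of $C$ are exactly the extreme points which are points of continuity. A norm has the \emph{Kadec property} if every unit vector is a point of continuity of the unit ball. Equivalently, a net $(x_i)$ converges to $x$ in norm whenever it converges to $x$ weakly and $\norm{x_i}\to\norm{x}$. The usual norm of $\ell_1(\Gamma)$ has this property. We refer to \cite{DGZ} for renorming theory.

Recall that the square of a strictly convex norm is not affine on any segment. We will also use two elementary facts about continuous convex functions $u$ and $v$, the second of which follows from weak lower semicontinuity.
\begin{enumerate}[(F1)]
\item If $u+v$ is affine on a segment, then so are $u$ and $v$.
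\item If $x_i\to x$ weakly and $\limsup_i(u+v)(x_i)\leq(u+v)(x)$, then $u(x_i)\to u(x)$.
\end{enumerate}

A Banach space is \emph{Asplund generated} if it contains a dense continuous linear image of an Asplund space. The following theorem and its known corollary are needed only for Theorem~\ref{thm:L1}.

\begin{theorem}[\cite{FP}]\label{thm:FP}
Let $X$ be a closed subspace of an Asplund generated space, and let $d\colon X\to\mathbb{R}$ be Lipschitz. Then for every $x$ in a residual subset of $X$, there exists $f\in X^*$ such that for every $h\in X$,
\begin{equation*}
\liminf_{s\to0^+}\frac{d(x+sh)-d(x)}{s}\leq f(h)\leq\limsup_{s\to0^+}\frac{d(x+sh)-d(x)}{s}.
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:FP}
A closed subspace of an Asplund generated space has the Stechkin property under every equivalent strictly convex norm.
\end{corollary}

\begin{proof}
Let $d:=\dist(\cdot,A)$, computed in the strictly convex norm, and let $x$ and $f$ be as in Theorem~\ref{thm:FP}. Then $\norm{f}\leq1$. If $x\in A$, then $x\in Q_A$. Otherwise, for $a\in P_A(x)$, the unit vector $e:=(a-x)/d(x)$ satisfies $d(x+se)=d(x)-s$ for $0\leq s\leq d(x)$. Hence $f(e)=-1$, and by strict convexity at most one unit vector has this property.
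\end{proof}

Our first lemma turns top-ups into nearest points.

\begin{lemma}\label{lem:nearest}
Let $q\leq N$ be two equivalent norms on a Banach space $X$, and let $H$ be a dense $G_\delta$ subset of $X$. Assume that for every $x\in H$ there is a Cantor set $E_x\subseteq\{N=1\}$ such that
\begin{equation*}
q(x+sv)=q(x)+s\qquad(v\in E_x,\ s\geq0).
\end{equation*}
Then there are a closed nowhere dense set $A$ and a dense $G_\delta$ set $G$ such that, in $(X,N)$, the set $P_A(z)$ contains a Cantor set for every $z\in G$.
\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint open balls $U_i=\{z\colon q(z-z_i)<r_i\}$ with $r_i>0$. Their union is dense, so its complement $A$ is closed and nowhere dense. As the balls are open and disjoint, $A$ contains the boundary of each of them. Write $H=\bigcap_nO_n$ with $O_n$ open and dense. By disjointness,
\begin{equation*}
G:=\bigcup_i\big(U_i\cap(z_i+H)\big)=\bigcap_n\bigcup_i\big(U_i\cap(z_i+O_n)\big),
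\end{equation*}
so $G$ is a dense $G_\delta$ set. Let $z\in U_i\cap(z_i+H)$ and $s:=r_i-q(z-z_i)>0$. Every $a\in A$ satisfies
\begin{equation*}
N(a-z)\geq q(a-z)\geq q(a-z_i)-q(z-z_i)\geq s.
\end{equation*}
For $v\in E_{z-z_i}$, the point $z+sv$ lies on the boundary of $U_i$, hence in $A$, and $N(sv)=s$. So $z+sE_{z-z_i}\subseteq P_A(z)$.
\end{proof}

The second lemma fits a strictly convex ball between two convex sets.

\begin{lemma}\label{lem:fit}
Let $(X,\norm{\cdot})$ be a strictly convex Banach space, let $\rho$ be an equivalent norm on $X$, and let $\eps>0$. Let $C\subseteq\{\rho\leq1\}$ be a non-empty closed convex symmetric set such that $C\cap\{\rho=1\}$ contains no segment. Then there is a strictly convex norm $N$ on $X$ such that $\rho\leq N\leq(1+\eps)\rho$, and $N\leq1$ on $C$.

If moreover $\norm{\cdot}$ has the Kadec property and every point of $C\cap\{\rho=1\}$ is a point of continuity of $C$, then $N$ has the Kadec property.
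\end{lemma}

\begin{proof}
Distances are taken with respect to $\norm{\cdot}$. Choose $R>0$ such that $\norm{x}\leq R$ whenever $\rho(x)\leq1$, and define
\begin{equation*}
g_n(x):=\max\Big\{0,\ \dist(x,C)+\frac{\norm{x}^2-R^2}{n}\Big\},\qquad h:=\frac{\eps}{(1+\eps)R}\sum_{n\in\N}2^{-n}g_n.
\end{equation*}
These functions are continuous, convex, even and non-negative, and they vanish on $C$. If $x\notin C$, then $g_n(x)>0$ for all large $n$. Since $0\in C$, we have $g_n\leq R$ on $\{\rho\leq1\}$, and therefore $h\leq\eps/(1+\eps)$ there. So the closed convex symmetric set $B:=\{\rho+h\leq1\}$ satisfies
\begin{equation*}
C\cup\{\rho\leq(1+\eps)^{-1}\}\subseteq B\subseteq\{\rho\leq1\}.
\end{equation*}
Its Minkowski functional $N$ satisfies the required inequalities, and by continuity $\rho+h=1$ on $\{N=1\}$.

Suppose that $\{N=1\}$ contains a segment $I$. By (F1), each $g_n$ is affine on $I$. If $I\not\subseteq C$, then some $g_n$ is positive on a subsegment of $I$. By (F1) again, $\norm{\cdot}^2$ is affine on this subsegment, which is impossible. Hence $I\subseteq C$. But then $h=0$ and $\rho=1$ on $I$, contrary to the assumption. So $N$ is strictly convex.

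For the second part, let $N(x)=1$ and let $(x_i)$ be a net in $B$ converging weakly to $x$. By (F2), $g_n(x_i)\to g_n(x)$ for every $n$. If $x\notin C$, pick $n$ with $g_n(x)>0$. Then
\begin{equation*}
\dist(x_i,C)+\norm{x_i}^2/n\longrightarrow\dist(x,C)+\norm{x}^2/n,
\end{equation*}
so $\norm{x_i}\to\norm{x}$ by (F2), and $x_i\to x$ in norm. If $x\in C$, then $\rho(x)=1$ and $\limsup_i\dist(x_i,C)\leq R^2/n$ for every $n$. Thus $\dist(x_i,C)\to0$, and since $x$ is a point of continuity of $C$, we again get $x_i\to x$ in norm.
\end{proof}

\section{The uncountably branching tree}\label{sec:tree}

Let $T$ be the set of all non-empty, finite, strictly increasing sequences $t=(t(1),\dots,t(n))$ of countable ordinals. We write $\abs{t}:=n$, and $s\preceq t$ if $s$ is an initial segment of $t$. The empty sequence $\emptyset$ is not in $T$, but we agree that $\emptyset\prec t$ for every $t\in T$. An \emph{initial chain} is a totally ordered, possibly empty, subset of $T$ which contains all the predecessors in $T$ of its elements.

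Let $\B$ be the set of all strictly increasing sequences $\beta\colon\N\to\omega_1$. We identify $\beta$ with the \emph{branch} formed by its initial segments $\beta|n$, $n\in\N$. Let $L$ be the set of all non-zero countable limit ordinals. For each $\delta\in L$, fix a strictly increasing sequence $(\delta[j])_{j\in\N}$ with supremum $\delta$. For $\beta\in\B$ and $j\in\N$, put
\begin{equation*}
\delta_\beta:=\sup_n\beta(n)\in L\qquad\text{and}\qquad m_j(\beta):=\min\{m\in\N\colon\beta(m)\geq\delta_\beta[j]\}.
\end{equation*}
We will work in $\ell_1(\Gamma)$, with unit vectors $(e_\gamma)_{\gamma\in\Gamma}$, where $\Gamma$ is the disjoint union
\begin{equation*}
\Gamma:=T\sqcup(L\times\N\times\N)\sqcup(L\times\N).
\end{equation*}
This set has cardinality $\aleph_1$. The \emph{rank} of $t\in T$ is its last entry, and the rank of $(\delta,j,m)$ and of $(\delta,j)$ is $\delta$.

Let $K$ be the set of all $k\in\{-1,1,2\}^\Gamma$ such that $\{\gamma\colon k(\gamma)=2\}$ is an initial chain of $T$. It is pointwise closed, so it is a weak$^*$ compact subset of $\ell_\infty(\Gamma)$. Define
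\begin{equation*}
\varphi(y):=\max_{k\in K}\scal{k,y}\qquad(y\in\ell_1(\Gamma)).
\end{equation*}
Then $\varphi$ is sublinear, and $\norm{\cdot}_1\leq\varphi\leq2\norm{\cdot}_1$ because $\{-1,1\}^\Gamma\subseteq K$. For $y\geq0$ supported on $T$, the difference $\varphi(y)-\norm{y}_1$ is the largest mass of $y$ along a chain, that is, the norm of $y$ in the tree space associated with $T$.

\subsection{The top-up directions form a thin contact set}\label{subsec:directions}
For $\beta\in\B$ and $\theta\in\{-1,1\}^\N$, let
\begin{equation}\label{eq:w}
w(\beta,\theta):=\sum_{n\in\N}2^{-n}e_{\beta|n}+\sum_{j\in\N}2^{-j}e_{(\delta_\beta,j,m_j(\beta))}+\sum_{j\in\N}2^{-j}\theta_je_{(\delta_\beta,j)}.
\end{equation}
We have $\norm{w(\beta,\theta)}_1=3$ and $\varphi(w(\beta,\theta))=4$. For fixed $\beta$, these vectors form a Cantor set. Let $W$ be the set of all the vectors \eqref{eq:w}, and let $D:=\cconv(W)$. By convexity, $\norm{\cdot}_1\leq3$ and $\varphi\leq4$ on $D$.

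\begin{proposition}\label{prop:contact}
We have $D\cap\{\varphi=4\}=W$. The set $W$ contains no segment, and each of its elements is a point of continuity of $D$.
\end{proposition}

\begin{proof}
For $y\in\ell_1(\Gamma)$ and $\delta\in L$, put $\lambda_\delta(y):=2\sum_my(\delta,1,m)$. Let $T(\delta,j,m)$ be the set of all $t\in T$ of length $m$ such that $m$ is the least index with $t(m)\geq\delta[j]$. Every $y\in W$ satisfies the following conditions, for all $\delta\in L$ and $j,m,n\in\N$:
\begin{enumerate}[(a)]
\item $y\geq0$ on $T$ and on $L\times\N\times\N$, and $\sum_{\abs{t}=n}y(t)=2^{-n}$;
\item $\sum_{\delta'\in L}\lambda_{\delta'}(y)=1$, and $\abs{y(\delta,j)}\leq\sum_{m'\in\N}y(\delta,j,m')=2^{-j}\lambda_\delta(y)$;
\item $\lambda_\delta(y)\leq2^n\sum\{y(t)\colon\abs{t}=n,\ t(n)<\delta\}$;
\item $2^jy(\delta,j,m)\leq2^m\sum\{y(t)\colon t\in T(\delta,j,m)\}$.
\end{enumerate}
Each condition defines a closed convex set, so they all hold on $D$.

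Let $y\in D$ and $k\in K$ satisfy $\scal{k,y}=4$. A chain has at most one node of each length, so (a) gives
\begin{equation*}
4=\scal{k,y}\leq\norm{y}_1+\sum_{t\colon k(t)=2}y(t)\leq3+\sum_{n\in\N}2^{-n}=4.
\end{equation*}
Hence $\norm{y}_1=3$, the chain $\{k=2\}$ is a branch $\beta$, and the restriction of $y$ to $T$ is $\sum_n2^{-n}e_{\beta|n}$.

Suppose that $\lambda_\delta(y)>0$. By (c), $\beta(n)<\delta$ for every $n$. By (b), for every $j$ there is an $m$ with $y(\delta,j,m)>0$. By (d), any such $m$ is the least index with $\beta(m)\geq\delta[j]$. It follows that $\delta=\delta_\beta$ and $m=m_j(\beta)$. So $\lambda_{\delta_\beta}(y)=1$, and by (b) the restriction of $y$ to $L\times\N\times\N$ is the second sum in \eqref{eq:w}. Also by (b), $y(\delta,j)=0$ for $\delta\neq\delta_\beta$, and $\abs{y(\delta_\beta,j)}\leq2^{-j}$. Since $\norm{y}_1=3$, the last inequality is an equality for every $j$. Thus $y\in W$.

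Each coordinate takes only finitely many values on $W$, so $W$ contains no segment. Finally, $\norm{\cdot}_1\leq3$ on $D$ with equality on $W$, so the last assertion follows from the Kadec property of $\ell_1(\Gamma)$.
\end{proof}

\begin{remark}
The second sum in \eqref{eq:w} ties the ordinal $\delta_\beta$ to the branch $\beta$ when we pass to the closure. It is needed because $\beta$ is a pointwise limit of branches with any prescribed supremum $\delta>\delta_\beta$ in $L$.
\end{remark}

\subsection{A generic vector can be topped up in continuum many ways}\label{subsec:generic}
In this subsection, $(Z,\norm{\cdot})$ is a Banach space with a subspace $Y$ isomorphic to $\ell_1(\Gamma)$. We identify $Y$ with $\ell_1(\Gamma)$, so that $\norm{\cdot}$ and $\norm{\cdot}_1$ are equivalent on $Y$. As $Y$ need not be complemented, we have to extend $\varphi$ to $Z$ with some care.

\begin{lemma}\label{lem:extension}
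There is a Lipschitz sublinear function $p\colon Z\to\mathbb{R}$ extending $\varphi$ such that $p\geq c\norm{\cdot}$ for some $c>0$, and such that for all $x\in Z$ and $\eta>0$, the set
\begin{equation*}
K(x,\eta):=\{k\in K\colon p(x+y)\geq p(x)+\scal{k,y}-\eta\text{ for every }y\in Y\}
\end{equation*}
has non-empty interior in $K$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, for some $M>0$ the restriction map $Z^*\to Y^*$ sends the weak$^*$ compact set $\{f\in Z^*\colon\norm{f}\leq M,\ f|_Y\in K\}$ onto $K$. By compactness and Zorn's lemma, this set has a minimal weak$^*$ closed subset $\widetilde K$ which is still mapped onto $K$. Choose $c>0$ with $\norm{y}_1\geq c\norm{y}$ on $Y$, and define
\begin{equation*}
p_0(x):=\max_{f\in\widetilde K}f(x),\qquad p(x):=p_0(x)+(M+c)\dist(x,Y).
\end{equation*}
Then $p$ is Lipschitz and sublinear, and it extends $\varphi$. For $x\in Z$ and $y\in Y$, we have
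\begin{equation*}
p_0(x)\geq\varphi(y)-M\norm{x-y}\geq c\norm{x}-(M+c)\norm{x-y},
\end{equation*}
so $p(x)\geq c\norm{x}$.

Fix $x$ and $\eta$. The set $\{f\in\widetilde K\colon f(x)\leq p_0(x)-\eta\}$ is a proper closed subset of $\widetilde K$. By minimality, its image is a proper closed subset of $K$. If $k\in K$ lies outside this image and $f\in\widetilde K$ extends $k$, then for every $y\in Y$,
\begin{equation*}
p(x+y)-p(x)=p_0(x+y)-p_0(x)\geq f(x)+\scal{k,y}-p_0(x)>\scal{k,y}-\eta.\qedhere
\end{equation*}
\end{proof}

Fix such a function $p$, and let $\Lambda$ be its Lipschitz constant. We say that an open set $U\subseteq Z$ is \emph{locked at} $t\in T$ if there is $\eta>0$ such that $k(t)=2$ for all $x\in U$ and $k\in K(x,\eta)$. Every smaller $\eta$ then works as well, and open subsets of $U$ are also locked at $t$. By convention, every open set is locked at $\emptyset$. The next lemma is our version of the inductive step of \cite{LP}.

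\begin{lemma}\label{lem:step}
Let $U\subseteq Z$ be a non-empty open set locked at $t\in T\cup\{\emptyset\}$, and let $\eps>0$. Then there are $t'\succ t$ and a non-empty open set $U'\subseteq U$ locked at $t'$ such that
\begin{equation}\label{eq:step}
p(z+sw(\beta,\theta))\geq p(z)+4s-\eps
\end{equation}
for all $z\in U'$, all branches $\beta$ containing $t'$, all $\theta\in\{-1,1\}^\N$ and all $s\geq0$.
\end{lemma}

\begin{proof}
Fix $x\in U$ and $r>0$ such that $x+re_\gamma\in U$ for every $\gamma\in\Gamma$. Choose $0<\eta<\min\{r/3,\eps/2\}$ small enough to witness that $U$ is locked at $t$. By Lemma~\ref{lem:extension}, there are $k_0\in K$ and a finite set $F\subseteq\Gamma$ such that
\begin{equation}\label{eq:basic}
\{k\in K\colon k|_F=k_0|_F\}\subseteq K(x,\eta).
\end{equation}
If $t\neq\emptyset$, then $k_0(t)=2$. So $\{t\}\cup\{\gamma\in F\colon k_0(\gamma)=2\}$ is totally ordered; let $u$ be its largest element. Choose a countable ordinal $\xi$ larger than all the entries of $u$ and than the ranks of all the elements of $F$. Let $t'$ be the sequence $u$ followed by $\xi$, and let $x':=x+re_{t'}\in U$.

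Given a branch $\beta$ containing $t'$ and $\theta\in\{-1,1\}^\N$, define $k\colon\Gamma\to\{-1,1,2\}$ by
\begin{equation*}
k(\gamma):=\begin{cases}2&\text{if }\gamma\in\beta,\\ k_0(\gamma)&\text{if }\gamma\in F\setminus\beta,\\ \theta_j&\text{if }\gamma=(\delta_\beta,j),\\ 1&\text{otherwise.}\end{cases}
\end{equation*}
As $\delta_\beta>\xi$, no element of $F$ has rank $\delta_\beta$. So $k$ is well defined and $\scal{k,w(\beta,\theta)}=4$. If $\gamma\in F$ and $k_0(\gamma)=2$, then $\gamma\preceq u$ and so $\gamma\in\beta$. Hence $\{k=2\}=\beta$ and $k\in K$. If $\gamma\in F\cap\beta$, then $\gamma$ has rank less than $\xi$, so $\gamma\preceq u$, and $k_0(\gamma)=2$ because $\{k_0=2\}$ is an initial chain containing $u$. Thus $k|_F=k_0|_F$, and \eqref{eq:basic} yields
\begin{equation}\label{eq:topup}
p(x'+sw(\beta,\theta))\geq p(x)+2r+4s-\eta\qquad(s\geq0).
\end{equation}

Let $U':=\{z\in U\colon\Lambda\norm{z-x'}<\eta/2\}$. We have $p(x')\leq p(x)+r\varphi(e_{t'})=p(x)+2r$. Together with \eqref{eq:topup}, this gives $p(z+sw(\beta,\theta))\geq p(z)+4s-2\eta$ for $z\in U'$, which proves \eqref{eq:step}.

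It remains to see that $U'$ is locked at $t'$. Let $z\in U'$ and $k'\in K(z,\eta)$. Using the definition of $K(z,\eta)$ with $y=-re_{t'}$, and then \eqref{eq:topup} with $s=0$, we get
\begin{equation*}
rk'(t')\geq p(z)-p(z-re_{t'})-\eta\geq p(x')-p(x)-2\eta\geq2r-3\eta>r.
\end{equation*}
Therefore $k'(t')=2$.
\end{proof}

\begin{proposition}\label{prop:generic}
There is a dense $G_\delta$ set $G_0\subseteq Z$ such that for every $x\in G_0$, there exists $\beta\in\B$ with
\begin{equation*}
p(x+sw(\beta,\theta))=p(x)+4s\qquad(\theta\in\{-1,1\}^\N,\ s\geq0).
\end{equation*}
\end{proposition}

\begin{proof}
We construct families $\U_n$ of pairwise disjoint non-empty open sets with dense union, where each $U\in\U_n$ carries a label $t_{n,U}$ at which it is locked. Start with $\U_0:=\{Z\}$ and the label $\emptyset$. Given $U\in\U_{n-1}$, take a maximal pairwise disjoint family of sets $U'\subseteq U$ which satisfy the conclusion of Lemma~\ref{lem:step} with $\eps=1/n$ and some $t'\succ t_{n-1,U}$. Label each $U'$ by such a node $t'$. The union of this family is dense in $U$, because the lemma applies to every non-empty open subset of $U$. Let $\U_n$ consist of all the sets obtained in this way.

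The set $G_0:=\bigcap_n\bigcup\U_n$ is a dense $G_\delta$ set. Each $x\in G_0$ lies in a unique $U_n\in\U_n$ for every $n$. These sets decrease, so their labels strictly increase and lie on a single branch $\beta$. By \eqref{eq:step}, $p(x+sw(\beta,\theta))\geq p(x)+4s-1/n$ for every $n$. The opposite inequality $p(x+sw(\beta,\theta))\leq p(x)+4s$ holds by sublinearity.
\end{proof}

\subsection{A strictly convex renorming which fails the Stechkin property}\label{subsec:renorming}
Let $(X,\norm{\cdot})$ be a strictly convex Banach space containing a copy of $\ell_1(\omega_1)$, and let $\eps\in(0,1)$. Choose $\sigma>0$ with $(1+\sigma)^2\leq1+\eps$. Fix $x_0\in X$ and $f_0\in X^*$ with $\norm{x_0}=\norm{f_0}=f_0(x_0)=1$. Put $Z:=\ker f_0$ and $\pi(x):=x-f_0(x)x_0$.

The hyperplane $Z$ also contains a copy of $\ell_1(\omega_1)$. Indeed, let $(u_\alpha)_{\alpha<\omega_1}$ be equivalent to the unit vector basis. If this family does not lie in $Z$, say $f_0(u_0)\neq0$, we replace it by $\big(u_\alpha-\frac{f_0(u_\alpha)}{f_0(u_0)}u_0\big)_{\alpha\neq0}$. So we may take $Y\subseteq Z$, $p$, $c$, $\Lambda$ and $G_0$ as in Subsection~\ref{subsec:generic}.

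Choose $\tau\in(0,1/4)$ such that $2\tau\Lambda\leq\sigma$ and $\tau\sup_{y\in D}\norm{y}<\sigma$. For $x\in X$, define
\begin{equation*}
\psi(x):=f_0(x)+\tau p(\pi(x)),\qquad q(x):=\max\{\psi(x),\psi(-x)\},\qquad\rho(x):=\max\Big\{q(x),\frac{\norm{x}}{1+\sigma}\Big\}.
\end{equation*}
The function $q$ is even and sublinear, and
\begin{equation*}
\abs{f_0(x)}+\tau c\norm{\pi(x)}\leq q(x)\leq(1+2\tau\Lambda)\norm{x}.
\end{equation*}
Hence $q$ and $\rho$ are equivalent norms on $X$, and
\begin{equation}\label{eq:rho}
(1+\sigma)^{-1}\norm{\cdot}\leq\rho\leq(1+\sigma)\norm{\cdot}.
\end{equation}
We now place a small copy of $D$ near $x_0$ and symmetrize it. Let
\begin{equation*}
v(\beta,\theta):=(1-4\tau^2)x_0+\tau w(\beta,\theta),\qquad C^+:=(1-4\tau^2)x_0+\tau D,\qquad C:=\cconv(C^+\cup-C^+),
\end{equation*}
and let $V$ be the set of all the vectors $v(\beta,\theta)$.

\begin{lemma}\label{lem:C}
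We have $C\subseteq\{\rho\leq1\}$ and $C\cap\{\rho=1\}=V\cup-V$. The latter set contains no segment, and each of its elements is a point of continuity of $C$.
\end{lemma}

\begin{proof}
By the choice of $\tau$, we have $\sup_{z\in C}\norm{z}<1+\sigma$, so it suffices to prove the first assertion with $q$ in place of $\rho$. If $a=(1-4\tau^2)x_0+\tau y$ with $y\in D$, then $\varphi(y)\leq4$ and $\varphi(-y)\leq6$. Hence
\begin{equation*}
\psi(a)=1-4\tau^2+\tau^2\varphi(y)\leq1\qquad\text{and}\qquad\psi(-a)\leq-1+10\tau^2\leq0.
\end{equation*}
By Proposition~\ref{prop:contact}, $\psi(a)=1$ if and only if $a\in V$. The points $\lambda a-(1-\lambda)b$, with $a,b\in C^+$ and $\lambda\in[0,1]$, are dense in $C$ and satisfy
\begin{equation*}
\psi(\lambda a-(1-\lambda)b)\leq\lambda.
\end{equation*}
So $\psi\leq1$ on $C$. If a sequence of such points converges to $z$ and $\psi(z)=1$, then the coefficients $\lambda$ tend to $1$. As $C^+$ is closed and bounded, $z\in C^+$, and hence $z\in V$. The first assertion follows by symmetry.

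The functional $f_0$ equals $\pm(1-4\tau^2)$ on $\pm V$. So a segment in $V\cup-V$ would lie in $V$ or in $-V$, which Proposition~\ref{prop:contact} excludes.

Finally, let a net $z_i=\lambda_ia_i-(1-\lambda_i)b_i$ of the above form converge weakly to $v\in V$. Applying $f_0$, we get $\lambda_i\to1$, so $\norm{z_i-a_i}\to0$. Then $a_i\to v$ weakly, hence in norm by Proposition~\ref{prop:contact}. Thus $z_i\to v$ in norm. By density, $v$ is a point of continuity of $C$, and by symmetry so is $-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:C} and~\ref{lem:fit}, there is a strictly convex norm $N$ on $X$ with $q\leq\rho\leq N\leq(1+\sigma)\rho$ and $N=1$ on $V\cup-V$. By \eqref{eq:rho} and the choice of $\sigma$, we have $(1-\eps)\norm{\cdot}\leq N\leq(1+\eps)\norm{\cdot}$.

Since $\pi\colon X\to Z$ is continuous and open,
\begin{equation*}
H:=\pi^{-1}(G_0\cap-G_0)
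\end{equation*}
is a symmetric dense $G_\delta$ subset of $X$. Let $x\in H$, and assume first that $q(x)=\psi(x)$. Let $\beta$ be the branch given by Proposition~\ref{prop:generic} for $\pi(x)$. For every $\theta$ and every $s\geq0$, we have
\begin{equation*}
\psi(x+sv(\beta,\theta))=f_0(x)+s(1-4\tau^2)+\tau p\big(\pi(x)+s\tau w(\beta,\theta)\big)=\psi(x)+s.
\end{equation*}
Since $q\geq\psi$ and $q(v(\beta,\theta))\leq1$, it follows that $q(x+sv(\beta,\theta))=q(x)+s$. So the Cantor set $E_x:=\{v(\beta,\theta)\colon\theta\in\{-1,1\}^\N\}$ is as required in Lemma~\ref{lem:nearest}. If $q(x)\neq\psi(x)$, then $q(-x)=\psi(-x)$, and we take $E_x:=-E_{-x}$. Lemma~\ref{lem:nearest} now provides the sets $A$ and $G$.
\end{proof}

\begin{corollary}\label{cor:kadec}
In Theorem~\ref{thm:main}, if $\norm{\cdot}$ has the Kadec property, then $N$ can be chosen with the Kadec property.
\end{corollary}

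\begin{proof}
By Lemma~\ref{lem:C}, the second part of Lemma~\ref{lem:fit} applies in the proof above.
\end{proof}

\section{Classical Banach spaces}\label{sec:classical}

We begin with the space $\ell_1(\omega_1)$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:denting}]
The equivalent norm $\norm{\cdot}_1+\norm{\cdot}_2$ on $\ell_1(\omega_1)$ is strictly convex. It has the Kadec property by (F2) and the Kadec property of $\norm{\cdot}_1$. Corollary~\ref{cor:kadec} gives an equivalent strictly convex norm with the Kadec property which fails the Stechkin property. Its unit vectors are both extreme points and points of continuity of its unit ball, so they are denting points by \cite{LLT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Every space $L_1(\mu)$ has an equivalent strictly convex norm \cite{Day}, so the condition is necessary by Theorem~\ref{thm:main}. Conversely, $L_1(\mu)$ is isometric to an $\ell_1$-sum of non-zero $L_1$-spaces over finite measures. If it contains no copy of $\ell_1(\omega_1)$, then there are only countably many summands, so $L_1(\mu)$ is isometric to $L_1(\nu)$ for a finite measure $\nu$. The inclusion $L_2(\nu)\to L_1(\nu)$ has dense range, and Corollary~\ref{cor:FP} applies.
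\end{proof}

Theorem~\ref{thm:main} also applies to many dual spaces.

\begin{corollary}
Let $E$ be a separable Banach space containing a copy of $\ell_1$. Then $E^*$ has an equivalent strictly convex norm which fails the Stechkin property. In particular, this holds for $\ell_\infty$, $L_\infty[0,1]$, $C[0,1]^*$ and the dual of the binary tree space.
\end{corollary}

\begin{proof}
If $(x_n)$ is dense in the unit ball of $E$, then $f\mapsto\big(\norm{f}^2+\sum_n2^{-n}f(x_n)^2\big)^{1/2}$ is an equivalent strictly convex norm on $E^*$. The space $\ell_\infty$ contains the dual of every separable space. In particular, it contains $C[0,1]^*$, and hence $\ell_1(\omega_1)$. As $\ell_\infty$ is isomorphic to a quotient of $E^*$, a bounded lifting of the unit vectors of this copy spans a copy of $\ell_1(\omega_1)$ in $E^*$. So Theorem~\ref{thm:main} applies.
\end{proof}

\section{Further comments and open questions}\label{sec:questions}

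The space $\ell_1(\omega_1)$ has an equivalent LUR norm, so the LUR norms are dense among its equivalent norms (see \cite[Chapter~II]{DGZ}). All of them have the Stechkin property, and by Theorem~\ref{thm:main} each of them is a limit of strictly convex norms which fail it. So on this space, the strictly convex norms with the Stechkin property and those without it are both dense.

Our construction needs a copy of $\ell_1(\omega_1)$, and we do not know where the boundary between Corollary~\ref{cor:FP} and Theorem~\ref{thm:main} lies. A space containing $\ell_1(\omega_1)$ has no equivalent G\^ateaux smooth norm, so our results leave the following case untouched.

\begin{question}
Does every strictly convex Banach space which admits an equivalent G\^ateaux smooth norm have the Stechkin property?
\end{question}

Lemma~\ref{lem:nearest} relies on a strictly convex ball touching a much flatter body from the inside. For farthest points, the ball has to touch from the outside, and our argument does not apply.

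\begin{question}
Let $A$ be a non-empty bounded closed subset of a strictly convex Banach space. Is the set of points having at most one farthest point in $A$ residual?
\end{question}

\end{document}
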